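\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,bm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\cU{\mathcal{U}}
\def\bd{\mathbf{d}}
\def\be{\mathbf{e}}
\def\bw{\mathbf{w}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}

\title{On the theorems of Murru and Terracini for the $p$--adic Jacobi--Perron algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $p$--adic Jacobi--Perron algorithm expands an $m$--tuple of $p$--adic numbers into a multidimensional continued fraction (MCF). Murru and Terracini proved that the characteristic polynomial of a periodic expansion has a $p$--adic dominant root, that the other roots have norm less than $1$, and that the dominant root is irrational and generates the same field as the input. In this paper, we give a short and self--contained proof of these facts. A change of basis splits off the dominant root and leaves a block which is strictly triangular modulo $p$, so that convergents, Newton polygons and the study of minors are no longer needed. We also obtain their finiteness criterion for $\QQ$--linearly dependent inputs, by applying one step of the algorithm to a suitable minimal relation.
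\end{abstract}

\section{Introduction}

Lagrange's theorem characterizes quadratic irrationals by the periodicity of their continued fractions. The search for an analogue in higher degree led Jacobi \cite{Jac} and Perron \cite{Per} to multidimensional continued fractions (MCFs). A periodic real MCF of dimension $m$ represents elements of a number field of degree at most $m+1$, while the converse problem remains open; accounts of the theory are given in \cite{Ber}, \cite{Sch}.

Over $\QQ_p$, continued fractions go back to Schneider \cite{Schn}, Ruban \cite{Rub} and Browkin \cite{Bro}. Murru and Terracini \cite{MT1} extended Browkin's algorithm to every dimension, and in \cite{MT2} they established two results about it. The first says that the algorithm stops on a $\QQ$--linearly dependent input, provided that the valuations of the partial quotients satisfy certain inequalities. The second says that the characteristic polynomial of a periodic expansion has a $p$--adic dominant root $\mu$, which generates the field of the input. A further finiteness criterion for $m=2$ appears in \cite{MT3}, and the subject is surveyed in \cite{Rom}. We know of no proofs of these two results in arbitrary dimension other than the original ones.

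In \cite{MT2}, the root $\mu$ is identified through an identity for the denominators of the convergents. Its dominance is obtained by rescaling the matrix of the period, reducing it modulo $p$ and studying a Newton polygon. A separate induction on the monomials occurring in the minors of that matrix shows that the other roots have norm less than $1$. Here these three arguments are replaced by one change of basis, which factors the characteristic polynomial as $(X-\mu)R(X)$ with $R(X)\equiv X^m \pmod p$. The irrationality of $\mu$ and the finiteness criterion then come from a single Euclidean estimate, which can be read off the matrix of one step. In \cite{MT2}, the former depends on the termination theorem of \cite{MT1} for rational inputs, and the latter on the $p$--adic and real asymptotics of an auxiliary sequence $(S_n)$.

Several ingredients have earlier sources. The blocks $\cC_n$ that we use are the matrix form of the recurrence by which strong convergence is proved in \cite{MT1}. Their real analogues are a standard tool in the metric theory of MCFs, see \cite{Lag}, \cite{FIKO}, \cite{HK}, and restriction to the hyperplane orthogonal to the input is used in \cite{AD}, \cite{BST} to prove that the matrices of some real algorithms are of Pisot type. What we add is that the reduction modulo $p$, applied in \cite{MT2} to the whole rescaled matrix, locates all the roots at once when it is applied to these blocks. In the finiteness criterion, the idea of transporting a relation along the algorithm and comparing its divisibility by $p$ with its Euclidean size belongs to \cite{MT2}. Our contribution there is to carry out the comparison in a single step.

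Section \ref{sec:pre} recalls the algorithm and writes it in matrix form. Section \ref{sec:fin} treats finiteness and Section \ref{sec:per} treats periodicity; they can be read independently. The proofs of the theorems use no result from the works above. Statements of \cite{MT2} are numbered as in its arXiv version.

\section{Notation and preliminary facts} \label{sec:pre}

Let $p$ be an odd prime and $m\geq 1$. We write $v_p$ for the $p$--adic valuation, $|\cdot|$ for the $p$--adic norm, extended to an algebraic closure $\overline{\QQ}_p$, and $|\cdot|_\infty$ for the Euclidean norm.

\begin{definition}
For $\alpha\in\QQ_p$, let $s(\alpha)$ be the unique element of $\mathcal{Y}=\ZZ\left[\frac 1p\right]\cap\left(-\frac p2,\frac p2\right)$ such that $\alpha-s(\alpha)\in p\ZZ_p$. The map $s$ is called the \emph{Browkin function}.
\end{definition}

Starting from $\bm{\alpha}_0=(\alpha_0^{(1)},\ldots,\alpha_0^{(m)})\in\QQ_p^m$, the \emph{$p$--adic Jacobi--Perron algorithm} computes the \emph{partial quotients} $a_n^{(i)}$ and the \emph{complete quotients} $\bm{\alpha}_n=(\alpha_n^{(1)},\ldots,\alpha_n^{(m)})$ by the rules
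\[
\begin{cases}
a_n^{(i)}=s(\alpha_n^{(i)}), & i=1,\ldots,m,\\[2pt]
\alpha_{n+1}^{(1)}=\bigl(\alpha_n^{(m)}-a_n^{(m)}\bigr)^{-1},\\[2pt]
\alpha_{n+1}^{(i+1)}=\alpha_{n+1}^{(1)}\bigl(\alpha_n^{(i)}-a_n^{(i)}\bigr), & i=1,\ldots,m-1.
\end{cases}
\]
It stops at step $n$ if $\alpha_n^{(m)}=a_n^{(m)}$. The sequences of partial quotients form the MCF of $\bm{\alpha}_0$. With the convention $\alpha_n^{(m+1)}=a_n^{(m+1)}=1$, we have
\begin{equation}\label{eq:step}
\alpha_{n+1}^{(i+1)}=\alpha_{n+1}^{(1)}\bigl(\alpha_n^{(i)}-a_n^{(i)}\bigr),\qquad \alpha_n^{(i)}-a_n^{(i)}\in p\ZZ_p,\qquad i=1,\ldots,m.
\end{equation}
Hence, for $n\geq 1$,
\begin{equation}\label{eq:norms}
|\alpha_n^{(j)}|\leq p^{-1}|\alpha_n^{(1)}|\quad\hbox{for } j=2,\ldots,m+1,\qquad\hbox{and so}\qquad |a_n^{(1)}|=|\alpha_n^{(1)}|\geq p.
\end{equation}
Let us put
\[
\cA_n=\begin{pmatrix} a_n^{(1)}&1&0&\ldots&0\\ a_n^{(2)}&0&1&\ldots&0\\ \vdots&\vdots&\vdots&\ddots&\vdots\\ a_n^{(m)}&0&0&\ldots&1\\ 1&0&0&\ldots&0\end{pmatrix},\qquad
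\bw_n=\begin{pmatrix}\alpha_n^{(1)}\\ \alpha_n^{(2)}\\ \vdots\\ \alpha_n^{(m)}\\ 1\end{pmatrix}.
\]
The matrix $\cA_n$ has entries in $\ZZ[1/p]$ and determinant $\pm1$, and the equalities in \eqref{eq:step} read
\begin{equation}\label{eq:matrix}
\cA_n\bw_{n+1}=\alpha_{n+1}^{(1)}\bw_n.
\end{equation}

For a rational matrix $B=(b_{ij})$ of any shape, including a row or a column, let $\|B\|=\max_i\sum_j|b_{ij}|_\infty$. This norm satisfies $\|BB'\|\leq\|B\|\,\|B'\|$. The inverse of $\cA_n$ sends $(y_1,\ldots,y_{m+1})^T$ to
\[
\bigl(y_{m+1},\ y_1-a_n^{(1)}y_{m+1},\ \ldots,\ y_m-a_n^{(m)}y_{m+1}\bigr)^T.
\]
Thus the nonzero entries in any row of $\cA_n$ or $\cA_n^{-1}$ are a $1$ and at most one further element of $\mathcal{Y}$. Since $1+\frac p2<p$, we get
\begin{equation}\label{eq:size}
\|\cA_n\|<p,\qquad \|\cA_n^{-1}\|<p.
\end{equation}

\section{On the finiteness of the algorithm for linearly dependent inputs} \label{sec:fin}

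A linear relation among $\alpha_n^{(1)},\ldots,\alpha_n^{(m)},1$ is a nonzero rational row vector $\bx$ with $\bx\bw_n=0$. By \eqref{eq:matrix}, the vector $p^{-1}\bx\cA_n$ is then a relation at step $n+1$, and by \eqref{eq:size} it is shorter than $\bx$. To obtain a descent, it is enough to keep these vectors in a fixed lattice.

\begin{theorem}[{\cite[Theorem 1]{MT2}}]\label{thm:fin}
Let $1,\alpha_0^{(1)},\ldots,\alpha_0^{(m)}$ be linearly dependent over $\QQ$, and suppose that for all sufficiently large $n$
\begin{equation}\label{eq:hyp}
v_p(a_n^{(j)})-v_p(a_n^{(1)})\geq j-1,\qquad j=3,\ldots,m+1.
\end{equation}
Then the MCF of $\bm{\alpha}_0$ is finite.
\end{theorem}

\begin{proof}
Suppose that the MCF is infinite and that \eqref{eq:hyp} holds for $n\geq n_0\geq 1$. For these $n$ we have
\begin{equation}\label{eq:ratio}
\alpha_n^{(j)}/\alpha_n^{(1)}\in p^{j-1}\ZZ_p,\qquad j=2,\ldots,m+1.
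\end{equation}
For $j=2$ this is \eqref{eq:norms}. For $j\geq3$, condition \eqref{eq:hyp} with the indices $j$ and $m+1$ gives
$|\alpha_n^{(j)}|\leq\max\{|a_n^{(j)}|,1\}\leq p^{1-j}|a_n^{(1)}|=p^{1-j}|\alpha_n^{(1)}|$.

Let $\Lambda=p^m\ZZ\times p^{m-1}\ZZ\times\cdots\times p\ZZ\times\ZZ$. The given relation, multiplied by $\cA_0\cdots\cA_{n_0-1}$ and by a suitable positive integer, becomes a relation at step $n_0$ lying in $\Lambda$. Among all pairs $(n,\bx)$ with $n\geq n_0$, $\bx\in\Lambda\setminus\{0\}$ and $\bx\bw_n=0$, we can therefore choose one for which the positive integer $\|\bx\|$ is least. Put
\[
\by=\frac1p\,\bx\cA_n=\left(y_1,\frac{x_1}{p},\ldots,\frac{x_m}{p}\right).
\]
Then $\by\neq0$, $\by\bw_{n+1}=0$ by \eqref{eq:matrix}, and $\|\by\|<\|\bx\|$ by \eqref{eq:size}. For $j\geq2$ we have $y_j=x_{j-1}/p\in p^{m+1-j}\ZZ$, so that \eqref{eq:ratio} yields
\[
y_1=-\sum_{j=2}^{m+1}y_j\,\frac{\alpha_{n+1}^{(j)}}{\alpha_{n+1}^{(1)}}\in p^m\ZZ_p.
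\]
Since also $y_1\in\ZZ[1/p]$, we get $y_1\in p^m\ZZ$. Hence $\by\in\Lambda$, and the pair $(n+1,\by)$ contradicts the choice of $(n,\bx)$.
\end{proof}

When $m=2$, condition \eqref{eq:hyp} says that $v_p(a_n^{(1)})\leq-2$, while $v_p(a_n^{(1)})\leq -1$ holds for all $n\geq 1$ by \eqref{eq:norms}. This gives the following consequence.

\begin{corollary}[{\cite[Corollary 3]{MT2}}]\label{cor:two}
Let $m=2$. If $\bm{\alpha}_0$ has an infinite MCF and $1,\alpha_0^{(1)},\alpha_0^{(2)}$ are $\QQ$--linearly dependent, then infinitely many of the $a_n^{(1)}$ have valuation $-1$.
\end{corollary}

\section{On the dominant root of a periodic multidimensional continued fraction} \label{sec:per}

In this section the MCF of $\bm{\alpha}_0$ is infinite. Let $\be_1,\ldots,\be_{m+1}$ be the standard basis of $\QQ_p^{m+1}$, and let $\cU_n$ be the matrix with columns $\be_1,\ldots,\be_m,\bw_n$, which has determinant $1$. The columns of $\cA_n$ and equation \eqref{eq:matrix} give
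\[
\cA_n\be_1=\sum_{i=1}^m\bigl(a_n^{(i)}-\alpha_n^{(i)}\bigr)\be_i+\bw_n,\qquad
\cA_n\be_j=\be_{j-1}\quad(2\leq j\leq m),\qquad
\cA_n\bw_{n+1}=\alpha_{n+1}^{(1)}\bw_n.
\]
In other words,
\begin{equation}\label{eq:block}
\cU_n^{-1}\cA_n\,\cU_{n+1}=\begin{pmatrix}\cC_n&0\\ \ast&\alpha_{n+1}^{(1)}\end{pmatrix},\qquad
\cC_n=\begin{pmatrix}
a_n^{(1)}-\alpha_n^{(1)}&1&\ldots&0\\
\vdots&\vdots&\ddots&\vdots\\
a_n^{(m-1)}-\alpha_n^{(m-1)}&0&\ldots&1\\
a_n^{(m)}-\alpha_n^{(m)}&0&\ldots&0
\end{pmatrix}.
\end{equation}
By \eqref{eq:step}, the first column of the $m\times m$ matrix $\cC_n$ is divisible by $p$. Therefore \emph{$\cC_n$ has entries in $\ZZ_p$ and is strictly upper triangular modulo $p$}.

From now on the MCF is \emph{purely periodic} of period $N$, that is, $\cA_{n+N}=\cA_n$ for all $n\geq0$. We put
\[
\cM=\cA_0\cdots\cA_{N-1},\qquad P(X)=\det(XI-\cM),\qquad \mu=\alpha_0^{(1)}\cdots\alpha_{N-1}^{(1)},
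\]
and call $P(X)$ the \emph{characteristic polynomial} of the MCF. The complete quotients are then periodic too. This is usually deduced from the convergence of the MCF; for completeness we check it directly.

\begin{lemma}\label{lem:per}
We have $\bw_{n+N}=\bw_n$ for all $n\geq 0$.
\end{lemma}

\begin{proof}
Let $\bd_n=(\bm{\alpha}_{n+N}-\bm{\alpha}_n)^T$, so that $\bw_{n+N}=\cU_n\binom{\bd_n}{1}$, and $\bd_n\in p\ZZ_p^m$ by \eqref{eq:step}. By \eqref{eq:block}, the equality $\cA_n\bw_{n+N+1}=\alpha_{n+N+1}^{(1)}\bw_{n+N}$ implies $\cC_n\bd_{n+1}=\alpha_{n+N+1}^{(1)}\bd_n$. As $|\alpha_{n+N+1}^{(1)}|\geq p$, if all the $\bd_n$ lie in $p^k\ZZ_p^m$, then they all lie in $p^{k+1}\ZZ_p^m$. Hence they vanish.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorems 2 and 4]{MT2}}]\label{thm:main}
For a purely periodic MCF of period $N$, the number $\mu$ is a simple root of $P(X)$ with $|\mu|\geq p^N$, and every other root of $P(X)$ in $\overline{\QQ}_p$ has norm less than $1$. In particular, $\mu$ is strictly the greatest root in $p$--adic norm.
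\end{theorem}

\begin{proof}
By Lemma \ref{lem:per} we have $\cU_N=\cU_0$ and $\mu=\alpha_1^{(1)}\cdots\alpha_N^{(1)}$, so $|\mu|\geq p^N$ by \eqref{eq:norms}. Multiplying the identities \eqref{eq:block} for $n=0,\ldots,N-1$, we obtain
\[
\cU_0^{-1}\cM\,\cU_0=\begin{pmatrix}\cC&0\\ \ast&\mu\end{pmatrix},\qquad \cC=\cC_0\cdots\cC_{N-1}.
\]
Thus $P(X)=(X-\mu)R(X)$, where $R(X)=\det(XI-\cC)\in\ZZ_p[X]$ is monic of degree $m$. Like each of its factors, $\cC$ is strictly upper triangular modulo $p$, and so $R(X)\equiv X^m\pmod p$. If $|\lambda|\geq1$, the ultrametric inequality now gives $|R(\lambda)|=|\lambda|^m\neq0$. Hence all the roots of $R(X)$ have norm less than $1$, and $\mu$ is not one of them.
\end{proof}

\begin{remark}
Lemma \ref{lem:per} and Theorem \ref{thm:main} rely only on \eqref{eq:step}, and not on the fact that the partial quotients lie in $\mathcal{Y}$. They remain true if $s$ is replaced by any other choice of representatives modulo $p\ZZ_p$.
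\end{remark}

\begin{theorem}[{\cite[Theorem 3]{MT2}}]\label{thm:field}
For a purely periodic MCF we have
\begin{itemize}
\item[a)] $\QQ(\mu)=\QQ(\alpha_0^{(1)},\ldots,\alpha_0^{(m)})$;
\item[b)] $\mu\notin\QQ$.
\end{itemize}
\end{theorem}

\begin{proof}
$a)$ All the complete quotients, and hence $\mu$, lie in $\QQ(\alpha_0^{(1)},\ldots,\alpha_0^{(m)})$. Conversely, $\cM\bw_0=\cM\bw_N=\mu\bw_0$ by \eqref{eq:matrix}, and $\mu$ is a simple root, so the kernel of $\cM-\mu I$ is the line spanned by $\bw_0$. This matrix has entries in $\QQ(\mu)$, so the line contains a nonzero vector with entries in $\QQ(\mu)$. Dividing that vector by its last coordinate gives $\bw_0$.

$b)$ The polynomial $P(X)\in\ZZ[1/p][X]$ is monic with constant term $\pm1$, so its rational roots are units of $\ZZ[1/p]$. If $\mu\in\QQ$, then $\mu=\pm p^{-k}$, where $k\geq N$ by Theorem \ref{thm:main}, and $\bw_0$ is rational by $a)$. From $\cM^{-1}\bw_0=\pm p^k\bw_0$ and \eqref{eq:size} we get $p^k\leq\|\cM^{-1}\|<p^N$, a contradiction.
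\end{proof}

\begin{corollary}
If the MCF of an $m$--tuple $\bm{\alpha}_0\in\QQ_p^m$ is eventually periodic, then its entries generate a number field of degree at least $2$ and at most $m+1$.
\end{corollary}

\begin{proof}
By \eqref{eq:step}, the field generated by the entries of $\bm{\alpha}_n$ does not depend on $n$. For large $n$ the MCF of $\bm{\alpha}_n$ is purely periodic, and Theorem \ref{thm:field} shows that this field is generated by an irrational root of a rational polynomial of degree $m+1$.
\end{proof}

We end by illustrating both arguments on an expansion found by Murru and Terracini.

\begin{example}[{\cite[Example 1]{MT2}}]
Let $p=3$, $m=2$, and consider the MCF $\left[\left(\overline{\frac23,\frac{13}{9}}\right),\left(\overline{1,\frac13}\right)\right]$. Here
\[
P(X)=(X-3)\left(X^2+\frac{19}{27}X+\frac13\right),
\]
whose roots have $3$--adic norms $27$, $\frac13$ and $\frac19$, in agreement with Theorem \ref{thm:main}. The vector $\bx=(6,3,2)$ satisfies $\bx\cA_0=(9,6,3)$ and $\bx\cM=3\bx$. Since $\mu\neq3$, it follows that $\bx\bw_0=0$. Over each period, the descent of Section \ref{sec:fin} divides this relation by $3$, so every nonzero multiple of $\bx$ eventually leaves $\Lambda$. This can happen because $v_3(a_n^{(1)})=-1$ for all even $n$, in agreement with Corollary \ref{cor:two}.
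\end{example}

\end{document}
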